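\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\tp}{\tilde p}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\intO}[1]{\int_\Omega #1\dx}
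\newcommand{\intQ}[1]{\int_0^\tau\!\!\int_\Omega #1\dx\dt}
\newcommand{\jump}[1]{\left[\int_\Omega #1\dx\right]_{t=0}^{t=\tau}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the anelastic limit\\ for stratified compressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruell and Feireisl proved that dissipative measure--valued solutions of the
complete Euler system, issued from well prepared and nearly isentropic data,
converge to the solution of the anelastic Euler system as the Mach and Froude
numbers vanish. We give a short proof that starts from the definition of a
solution. The entropy term in the relative energy is replaced by a one--sided
penalty with a constant weight. The theorem then follows from the inequality
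$\log y\le y-1$, an algebraic identity, and one application of Gronwall's lemma.
The proof also gives an error estimate and covers solutions that produce entropy.
\end{abstract}

\section{Introduction}\label{i}

A perfect gas with density $\vr$, momentum $\vm=\vr\vu$ and pressure $p=\vr\vt$,
subject to a force with potential $F=F(x)$, obeys the Euler system
\begin{equation}\label{i1}
\begin{gathered}
\partial_t\vr+\Div\vm=0,\qquad
\partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\frac1{\ep^2}\Grad p
=\frac1{\ep^2}\vr\Grad F,\\
\partial_t\Big(\frac{|\vm|^2}{2\vr}+\frac{c_v}{\ep^2}p\Big)
+\Div\Big[\Big(\frac{|\vm|^2}{2\vr}+\frac{c_v+1}{\ep^2}p\Big)\frac{\vm}{\vr}\Big]
=\frac1{\ep^2}\vm\cdot\Grad F.
\end{gathered}
\end{equation}
Here $c_v>0$ is the specific heat, and the Mach and Froude numbers both equal
$\ep$. The gas fills a smooth bounded domain $\Omega\subset R^N$, $N=2,3$, with
$\vm\cdot\vn|_{\partial\Omega}=0$, and $F$ is smooth on $\Ov\Omega$. The specific
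entropy is
\[
s(\vr,p)=\log\Big(\frac{p^{c_v}}{\vr^{c_v+1}}\Big)=\log\Big(\frac{\vt^{c_v}}{\vr}\Big).
\]

\subsection{Isentropic limit}

The behavior of \eqref{i1} for $\ep\to0$ depends on the static state near which
the motion starts. Isothermal states were treated by Feireisl, Klingenberg, Kreml
and Markfelder \cite{FKKM}. We are concerned with a static state of constant
entropy $\bar s$,
\begin{equation}\label{i2}
\Grad\tp=\tvr\Grad F,\qquad \tp=e^{\bar s/c_v}\tvr^{\,1+1/c_v},\qquad
\tvr>0\ \text{in }\Ov\Omega.
\end{equation}
Its temperature $\tvt=\tp/\tvr$ is a constant multiple of $\tvr^{\,1/c_v}$, so
that \eqref{i2} gives
\begin{equation}\label{i3}
\Grad F=(c_v+1)\Grad\tvt.
\end{equation}
Bruell and Feireisl \cite{BF} showed that the limit velocity then solves the
anelastic Euler system
\begin{equation}\label{i4}
\Div(\tvr\vU)=0,\qquad \partial_t\vU+\vU\cdot\Grad\vU+\Grad\Pi=0,\qquad
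\vU\cdot\vn|_{\partial\Omega}=0.
\end{equation}
Related limits are studied in \cite{FKNZ} for viscous fluids, in \cite{FT} for the
barotropic Euler system, and in \cite{BM} for low stratification.

The proof in \cite{BF} is the only one for \eqref{i1} that we know. It takes from
earlier papers a general relative energy inequality and a coercivity estimate,
the latter based on a splitting into essential and residual parts. It also needs
upper and lower pointwise bounds on the entropy at positive times, a preliminary
Gronwall argument for uniform bounds, and weak compactness of the momenta. Our
goal is a proof that needs none of these.

\subsection{Penalization of the entropy}

Consider the affine function
\begin{equation}\label{i5}
H=H(x;\vr,p)=c_v\,p-(c_v+1)\tvt\,\vr+\tp
=c_v(p-\tp)-(c_v+1)\tvt\,(\vr-\tvr).
\end{equation}
The thermodynamic part of the relative energy in \cite{BF} is
$H-\tvt\vr(s-\bar s)$. Since its weight $\tvt$ depends on $x$, the entropy term
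creates a flux of order $\ep^{-2}$. We use instead
\[
H+2\Lambda\,\vr(\bar s-s)^+,\qquad \Lambda=\max_{\Ov\Omega}\tvt.
\]
The weight is now constant, so there is no flux. Moreover, the new expression
dominates $|H|$, and the singular terms of the momentum equation add up exactly to
a multiple of $H$, up to a divergence. No expansion of the pressure is needed.

Several ingredients are classical. The relative energy method goes back to
Dafermos \cite{Daf} and DiPerna; for measure--valued solutions see Brenier,
De~Lellis and Sz\'ekelyhidi \cite{BDS} and B\v rezina and Feireisl \cite{BrF}.
Functions like $\vr(\bar s-s)^+$ are the usual tool for proving the minimum entropy
principle, see Tadmor \cite{Tad} and, in the present setting, \cite{BF,BM}. Adding
such a function to the energy is in the spirit of Arnold's energy--Casimir method
(cf.\ \cite{BS}) and of exact penalties in optimization. The barotropic form of the
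cancellation \eqref{P8} below appears in \cite[Section 4.2]{BF} and in Arun and Kar
\cite[Section 2.3]{AK}. Testing the continuity equation with the limit pressure is
also a familiar device. Our contribution is the choice of the functional and the
resulting short argument.

Section \ref{p} fixes the notion of solution. The theorem is stated in Section
\ref{M} and proved in Section \ref{P}. Section \ref{A} specializes the estimate to
the shallow water equations.

\section{Preliminaries, measure--valued solutions}\label{p}

Let $\cF=\{[\vr,\vm,p]\mid \vr\ge0,\ \vm\in R^N,\ p\ge0\}$. Given a weakly-$*$
measurable family $\{\cV_{t,x}\}$ of probability measures on $\cF$, we abbreviate
$\av{G}=\av{\cV_{t,x};G}$. At $t=0$ the average refers to the prescribed initial
measure $\cV_{0,x}$. Following \cite[Section 2.1]{BF}, we call $\cV$ a
\emph{dissipative measure--valued (DMV) solution} of \eqref{i1} in
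$(0,T)\times\Omega$ if there is a matrix--valued measure $\mu_c$ on
$[0,T]\times\Ov\Omega$ such that the following relations hold for a.a.\
$\tau\in(0,T)$.

\begin{itemize}
\item \emph{Mass.} For $\varphi\in C^1([0,T]\times\Ov\Omega)$,
\begin{equation}\label{p1}
\jump{\av{\vr}\varphi}=\intQ{\av{\vr\,\partial_t\varphi+\vm\cdot\Grad\varphi}}.
\end{equation}

\item \emph{Momentum.}\footnote{The force term is misprinted in formula (2.2) of the
arXiv version of \cite{BF}, where it contains no test function. We write it in
the form dictated by \eqref{i1}, which is the one used in the proof there.}
For $\bfphi\in C^1([0,T]\times\Ov\Omega;R^N)$ with
$\bfphi\cdot\vn|_{\partial\Omega}=0$,
\begin{equation}\label{p2}
\begin{split}
\jump{\av{\vm}\cdot\bfphi}
&=\intQ{\av{\vm\cdot\partial_t\bfphi+\frac{\vm\otimes\vm}{\vr}:\Grad\bfphi}}\\
&\quad+\frac1{\ep^2}\intQ{\av{p\,\Div\bfphi+\vr\Grad F\cdot\bfphi}}
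+\int_0^\tau\!\!\int_{\Ov\Omega}\Grad\bfphi:\mathrm d\mu_c.
\end{split}
\end{equation}

\item \emph{Energy.} The dissipation defect $\cD$, defined by
\begin{equation}\label{p3}
\jump{\av{\frac{|\vm|^2}{2\vr}+\frac{c_v}{\ep^2}p}}+\cD(\tau)
=\frac1{\ep^2}\intQ{\av{\vm}\cdot\Grad F},
\end{equation}
satisfies
\begin{equation}\label{p4}
\cD(\tau)\ge0,\qquad
\int_0^\tau\!\!\int_{\Ov\Omega}|\mathrm d\mu_c|\le C\int_0^\tau\cD(t)\dt.
\end{equation}

\item \emph{Entropy.} For $0\le\varphi\in C^1([0,T]\times\Ov\Omega)$ and each
concave $\chi\in C(R)$ that is bounded above,
\begin{equation}\label{p5}
\jump{\av{\vr\chi(s)}\varphi}\ge
\intQ{\av{\vr\chi(s)\,\partial_t\varphi+\chi(s)\vm\cdot\Grad\varphi}}.
\end{equation}
\end{itemize}
As in \cite{BF}, the averages are understood to be integrable, and the sets
$\{\vr=0,\ \vm\ne0\}$ and $\{\vr>0,\ p=0\}$ are $\cV_{t,x}$--null. We discard these
sets. At $\vr=0$, $\vm=0$ we assign the value $0$ to $\vr\chi(s)$ and to the
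quotients by $\vr$.

We need \eqref{p5} only for $\varphi=1$ and $\chi(s)=\min\{s-\bar s,0\}$, in which
case it reads
\begin{equation}\label{p6}
\jump{\av{\sigma}}\le0,\qquad\text{where }\ \sigma=\vr\,\big(\bar s-s(\vr,p)\big)^+.
\end{equation}

\section{Main result}\label{M}

The following statement is \cite[Theorem 3.1]{BF}.

\begin{Theorem}\label{T}
Let $\Omega\subset R^N$, $N=2,3$, be a smooth bounded domain, and let $\tvr,\tp$
satisfy \eqref{i2}. Let $\vU_0\in W^{k,2}(\Omega;R^N)$, $k\ge N$, satisfy
$\Div(\tvr\vU_0)=0$ and $\vU_0\cdot\vn|_{\partial\Omega}=0$. Assume that \eqref{i4}
has a strong solution $\vU$ on $[0,T_{\max})$ with $\vU(0)=\vU_0$, and fix
$0<T<T_{\max}$.

Let $\cV^\ep$ be DMV solutions of \eqref{i1} in $(0,T)\times\Omega$, with defects
$\cD^\ep$ and with the same constant $C$ in \eqref{p4}. Assume that, for a.a.\
$x\in\Omega$, the measure $\cV^\ep_{0,x}$ is concentrated on the set where
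\begin{equation}\label{M1}
\frac{|\vr-\tvr|}{\ep}+\Big|\frac{\vm}{\vr}-\vU_0\Big|+\frac{|p-\tp|}{\ep}\le M_\ep(x),
\qquad |s(\vr,p)-\bar s|\le\ep^{2+\alpha}.
\end{equation}
Here $\alpha>0$, and the functions $M_\ep$ are bounded in $L^\infty(\Omega)$ and tend
to $0$ in $L^1(\Omega)$.

Then, as $\ep\to0$, we have $\cD^\ep\to0$ in $L^\infty(0,T)$ and
$\cV^\ep\to\delta_{\tvr,\tvr\vU,\tp}$ in
$L^\infty(0,T;L^q(\Omega;\mathcal M^+(\cF)_{\mathrm{weak}-*}))$ for all
$1\le q<\infty$. That is,
\begin{equation}\label{M2}
\esssup_{t\in(0,T)}\intO{\big|\av{\cV^\ep_{t,x};G}-G(\tvr,\tvr\vU,\tp)\big|^q}\to0
\quad\text{for every } G\in C_c(\cF).
\end{equation}
\end{Theorem}

\begin{Remark}\label{R1}
A strong solution means one with $\vU\in C^1([0,T_{\max})\times\Ov\Omega;R^N)$. The
term is not defined in \cite{BF}, but this is the regularity used there, since
$\vU$ serves as a test function in \eqref{p2}. By \eqref{i4}, $\Grad\Pi$ is then
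continuous, and the normalization $\intO{\Pi}=0$ gives
$\Pi\in C([0,T_{\max});C^1(\Ov\Omega))$. We assume nothing about $\partial_t\Pi$.
\end{Remark}

\begin{Remark}\label{R2}
The function $\chi$ behind \eqref{p6} is non--decreasing. Hence the theorem remains
true if \eqref{p5} is imposed only for non--decreasing $\chi$, as in \cite{BM}. This
larger class admits entropy--producing shocks. In the class of \cite{BF}, by
contrast, \eqref{M1} forces the entropy to be conserved, see \cite[Section 2.2]{BF}.
\end{Remark}

\begin{Remark}\label{R3}
If $\Pi\in C^1([0,T]\times\Ov\Omega)$, we may take $\Pi_\ep=\Pi$ in Step 3 below. Then
$\omega(\ep)=O(\ep)$, and \eqref{P11}, \eqref{P12} give the rate
\[
\esssup_{t\in(0,T)}\left(\cD^\ep(t)
+\intO{\av{\cV^\ep_{t,x};\frac{|\vm-\vr\vU|^2}{\vr}}}\right)
=O\big(\|M_\ep\|_{L^2(\Omega)}^2+\ep^\alpha+\ep^2\big).
\]
\end{Remark}

\section{Proof of the main result}\label{P}

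We take $\ep\le1$ and omit the superscript on $\cV^\ep$ and $\cD^\ep$. The notation
$a\lesssim b$ means $a\le Kb$ with a constant $K$ independent of $\ep$ and of the
point $(t,x,\vr,\vm,p)$. With $H$ from \eqref{i5}, $\sigma$ from \eqref{p6} and
$\Lambda=\max\tvt$, we set
\begin{equation}\label{P1}
\vw=\vm-\vr\vU,\qquad
\cE=\frac{|\vw|^2}{2\vr}+\frac{H+2\Lambda\sigma}{\ep^2},\qquad
E(t)=\intO{\av{\cE}}+\cD(t),
\end{equation}
where $\cD(0)=0$. By the definition of a solution, $E\in L^1(0,T)$.

\subsection{Coerciveness}

\begin{Lemma}\label{L}
We have
\begin{gather}
\frac{|\vw|^2}{2\vr}+\frac{|H|}{\ep^2}\le\cE,\label{P2}\\
\frac{|\vr-\tvr|}{\ep}+|\vw|+\frac{|p-\tp|}{\ep}\lesssim\cE+\sqrt{\cE}.\label{P3}
\end{gather}
\end{Lemma}

\begin{proof}
Put $d=|\sqrt{\vr}-\sqrt{\tvr}|$. For $\vr,p>0$, the inequality $\log y\le y-1$ gives
\begin{equation}\label{P4}
\begin{split}
\tvt\vr(s-\bar s)
&=\tvt\vr\left(c_v\log\frac{p}{\tvt\vr}+2\log\sqrt{\frac{\tvr}{\vr}}\right)\\
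&\le c_v(p-\tvt\vr)+2\tvt\big(\sqrt{\vr\tvr}-\vr\big)=H-\tvt d^2.
\end{split}
\end{equation}
The left--hand side is at least $-\Lambda\sigma$, so
\begin{equation}\label{P5}
H+\Lambda\sigma\ge\tvt d^2\ge0.
\end{equation}
This also holds at $\vr=0$, where $H\ge\tp=\tvt d^2$. Consequently
$|H|\le(H+\Lambda\sigma)+\Lambda\sigma$, which is \eqref{P2}, and
$d\lesssim\ep\sqrt{\cE}$. Now \eqref{P3} follows from
\[
|\vr-\tvr|\le d^2+2\sqrt{\tvr}\,d,\qquad
|\vw|\le\big(\sqrt{\tvr}+d\big)\sqrt{2\cE},\qquad
c_v|p-\tp|\le|H|+(c_v+1)\tvt\,|\vr-\tvr|.\qedhere
\]
\end{proof}

Averaging \eqref{P3} and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{P6}
X(t):=\intO{\av{\frac{|\vr-\tvr|}{\ep}+|\vw|+\frac{|p-\tp|}{\ep}}}
\lesssim E(t)+\sqrt{E(t)}.
\end{equation}

\subsection{The stability estimate}

\subsubsection*{Step 1: Energy and entropy}

By \eqref{i3} and \eqref{p1} with $\varphi=(c_v+1)\tvt$, the right--hand side of
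\eqref{p3} equals $\ep^{-2}[\intO{(c_v+1)\tvt\av{\vr}}]_{t=0}^{t=\tau}$. We move it
to the left and add $2\Lambda\ep^{-2}$ times \eqref{p6}. As $\tp$ does not depend
on time, the result is
\begin{equation}\label{P7}
\jump{\av{\frac{|\vm|^2}{2\vr}+\frac{H+2\Lambda\sigma}{\ep^2}}}+\cD(\tau)\le0.
\end{equation}

\subsubsection*{Step 2: Momentum}

Since $\tvt$ is proportional to $\tvr^{\,1/c_v}$, the constraint $\Div(\tvr\vU)=0$
gives $c_v\vU\cdot\Grad\tvt=-\tvt\,\Div\vU$. Hence
\[
c_v\Grad F\cdot\vU=-(c_v+1)\tvt\,\Div\vU,\qquad
c_v\Div(\tp\vU)=c_v\tvr\,\vU\cdot\Grad\tvt=-\tp\,\Div\vU,
\]
and therefore, for all values of $\vr$ and $p$,
\begin{equation}\label{P8}
p\,\Div\vU+\vr\Grad F\cdot\vU=\frac1{c_v}H\,\Div\vU+\Div(\tp\vU).
\end{equation}
The last term has zero integral over $\Omega$, because
$\vU\cdot\vn|_{\partial\Omega}=0$.

To \eqref{P7} we add \eqref{p1} with $\varphi=\frac12|\vU|^2$, and we subtract
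\eqref{p2} with $\bfphi=\vU$. The left--hand side becomes $E(\tau)-E(0)$. On the
right we use \eqref{P8}, the identity
\[
\vr\,\partial_t\frac{|\vU|^2}{2}+\vm\cdot\Grad\frac{|\vU|^2}{2}
-\vm\cdot\partial_t\vU-\frac{\vm\otimes\vm}{\vr}:\Grad\vU
=-\vw\cdot(\partial_t\vU+\vU\cdot\Grad\vU)-\frac{\vw\otimes\vw}{\vr}:\Grad\vU,
\]
and \eqref{i4}. This gives
\[
\begin{split}
E(\tau)-E(0)\le{}&-\intQ{\av{\frac{\vw\otimes\vw}{\vr}:\Grad\vU
+\frac{H}{c_v\ep^2}\Div\vU}}
-\int_0^\tau\!\!\int_{\Ov\Omega}\Grad\vU:\mathrm d\mu_c\\
&+\intQ{\av{\vw}\cdot\Grad\Pi}.
\end{split}
\]
By \eqref{P2} and \eqref{p4}, we conclude that
\begin{equation}\label{P9}
E(\tau)\le E(0)+K\int_0^\tau E\dt+I(\tau),\qquad
I(\tau)=\intQ{\av{\vw}\cdot\Grad\Pi}.
\end{equation}

\subsubsection*{Step 3: The limit pressure}

For $T+\ep<T_{\max}$, let $\Pi_\ep(t)=\frac1\ep\int_t^{t+\ep}\Pi(t')\,\mathrm dt'$.
Then $\Pi_\ep\in C^1([0,T]\times\Ov\Omega)$ and
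$\ep\,\partial_t\Pi_\ep(t)=\Pi(t+\ep)-\Pi(t)$. By the continuity of $\Pi$ and
$\Grad\Pi$ (Remark \ref{R1}),
\[
\omega(\ep):=\|\Grad\Pi-\Grad\Pi_\ep\|_{C([0,T]\times\Ov\Omega)}
+\ep\,\|\Pi_\ep\|_{C^1([0,T]\times\Ov\Omega)}\to0\quad\text{as }\ep\to0.
\]
The pair $[\tvr,\tvr\vU]$ also solves the continuity equation \eqref{p1}. We test the
difference of the two equations with $\Pi_\ep$ and write
$\vm-\tvr\vU=\vw+(\vr-\tvr)\vU$, to get
\[
\intQ{\av{\vw}\cdot\Grad\Pi_\ep}
=\jump{\av{\vr-\tvr}\Pi_\ep}
-\intQ{\av{\vr-\tvr}\big(\partial_t\Pi_\ep+\vU\cdot\Grad\Pi_\ep\big)}.
\]
Splitting $\Pi=\Pi_\ep+(\Pi-\Pi_\ep)$ in $I$, we therefore have
\begin{equation}\label{P10}
|I(\tau)|\le K\omega(\ep)\Big(X(0)+X(\tau)+\int_0^\tau X\dt\Big).
\end{equation}
By \eqref{P6} and Young's inequality, $K\omega(\ep)X\le\frac12E+K'\omega(\ep)^2$ for
all small $\ep$. Thus \eqref{P9} and \eqref{P10} give
$E(\tau)\lesssim E(0)+\omega(\ep)^2+\int_0^\tau E\dt$ for a.a.\ $\tau$, and
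Gronwall's lemma yields
\begin{equation}\label{P11}
\esssup_{t\in(0,T)}E(t)\lesssim E(0)+\omega(\ep)^2.
\end{equation}
No smallness of the initial data has been used so far.

\subsection{Passage to the limit}

On the set \eqref{M1}, the arguments of both logarithms in \eqref{P4} are
$1+O(\ep M_\ep)$, and $d=O(\ep M_\ep)$. Since $\log y=y-1+O(|y-1|^2)$ near $y=1$, the
same computation gives $H=\tvt\vr(s-\bar s)+O(\ep^2M_\ep^2)$ there, for small $\ep$.
Hence $\cE\lesssim M_\ep^2+\ep^{-2}|s-\bar s|$ on that set, and
\begin{equation}\label{P12}
E(0)\lesssim\|M_\ep\|_{L^2(\Omega)}^2+\ep^\alpha\to0.
\end{equation}
By \eqref{P11} and \eqref{P6}, both $E$ and $X$ tend to $0$ in $L^\infty(0,T)$. So does
$\cD$, because $0\le\cD\le E$.

Finally, a function $G\in C_c(\cF)$ is bounded and uniformly continuous. For each
$\delta>0$ there is thus a constant $K_\delta$ such that
$|G(y)-G(z)|^q\le\delta+K_\delta|y-z|$ for all $y,z\in\cF$. By Jensen's inequality
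and $|\vm-\tvr\vU|\le|\vw|+|\vr-\tvr||\vU|$,
\[
\intO{\big|\av{G}-G(\tvr,\tvr\vU,\tp)\big|^q}\lesssim\delta+K_\delta X(t).
\]
Letting $\ep\to0$ and then $\delta\to0$ gives \eqref{M2}. The proof of
Theorem \ref{T} is complete. \qed

\section{Application to the shallow water equations}\label{A}

As observed in \cite[Section 5]{BF}, the system
\begin{equation}\label{A1}
\partial_th+\Div(h\vu)=0,\qquad
\partial_t(h\vu)+\Div(h\vu\otimes\vu)+\frac1{2\ep^2}\Grad h^2=\frac1{\ep^2}h\Grad b
\end{equation}
in an impermeable basin $\Omega\subset R^2$ fits into the above framework. Take
$c_v=1$, $F=b$ and $\bar s=-\log2$. The static depth is
$\tvr=\tilde h=b+\mathrm{const}$, assumed positive on $\Ov\Omega$. A weak solution of
\eqref{A1} satisfying the energy inequality defines a DMV solution
$\cV=\delta_{h,\,h\vu,\,h^2/2}$ with $\mu_c=0$, for which $\sigma=0$ and
$H=\frac12(h-\tilde h)^2$. For arbitrary finite energy data $[h_0,\vu_0]$ and small
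$\ep$, estimate \eqref{P11} therefore gives
\[
\esssup_{t\in(0,T)}\intO{\Big(h|\vu-\vU|^2+\frac{(h-\tilde h)^2}{\ep^2}\Big)}
\lesssim\intO{\Big(h_0|\vu_0-\vU_0|^2+\frac{(h_0-\tilde h)^2}{\ep^2}\Big)}+\omega(\ep)^2,
\]
where $\vU$ is a strong solution of the lake equations, that is, of \eqref{i4} with
$\tvr=\tilde h$.

\end{document}
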